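\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{introtheorem}{Theorem}
 \renewcommand{\theintrotheorem}{\Alph{introtheorem}}
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{fact}[theorem]{Fact}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}
 \newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
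\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tM}{\widetilde M}
\newcommand{\bM}{\overline M}
\newcommand{\bE}{\overline E}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cmcone}{CMC-$1$}

\title[Maximal surfaces of arbitrary conformal type]{Singularities of maximal surfaces\\ of arbitrary conformal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On every open Riemann surface, a generic maxface with given flux has no singularities other than cuspidal edges, swallowtails and cuspidal cross caps. On a finitely punctured compact Riemann surface, the complete maxfaces with this property are dense. We also classify the singularities of generic one-parameter families, among which a continuous modulus appears. Parallel results are proved for \cmcone{} faces in de Sitter $3$-space. The main tool is a jet transversality theorem for null curves with prescribed monodromy.
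\end{abstract}
\maketitle

\section*{Introduction}

{\em Maxfaces\/} \cite{UY} are the maximal surfaces in Lorentz-Minkowski space $L^3$ which arise as projections of holomorphic null immersions, and {\em \cmcone{} faces\/} \cite{F} are their counterparts in de Sitter space $S^3_1$. Their generic singularities were found by Fujimori, Saji, Umehara and Yamada \cite[Theorem A]{FSUY}. These authors consider Weierstrass data $(e^h,dz)$ on a simply connected plane domain, and prove that for an open dense set of functions $h$ the singular points in a given compact set are cuspidal edges, swallowtails or cuspidal cross caps. This is a local result: on a surface with topology, a perturbation of the data usually destroys the period conditions.

Let $M$ be an open Riemann surface. We denote by $\M(M)$ either the space of conformal maxfaces $M\to L^3$ or the space of conformal \cmcone{} faces $M\to S^3_1$, with the compact open $C^\infty$-topology, and call its elements {\em surfaces}. The {\em monodromy\/} of a surface is that of its holomorphic null lift; for a maxface it amounts to the flux (see Section~\ref{sec:null}). For $K\subset M$, let $S(K)\subset\M(M)$ be the set of surfaces all of whose singular points in $K$ are cuspidal edges, swallowtails or cuspidal cross caps. Our first result needs no assumption on the topology or the conformal type of $M$.

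\begin{introtheorem}\label{thm:A}
For every open Riemann surface $M$, the set $S(M)$ is a dense $G_\delta$ subset of $\M(M)$, and $S(K)$ is open and dense for each compact $K\subset M$. Moreover, every surface is a limit of surfaces in $S(M)$ with the same monodromy.
\end{introtheorem}

A surface is {\em complete\/} if its first fundamental form agrees with a complete Riemannian metric outside a compact set. An open Riemann surface which carries a complete surface is a finitely punctured compact Riemann surface (\cite{UY}, \cite{FRUYY1}). An end of a \cmcone{} face is {\em hyperbolic\/} if the monodromy around it is a hyperbolic element of $\SU(1,1)$.

\begin{introtheorem}\label{thm:B}
Let $M$ be a compact Riemann surface with a non-empty finite set removed. Every maxface on $M$ is a limit of complete maxfaces in $S(M)$. A \cmcone{} face on $M$ is a limit of complete \cmcone{} faces in $S(M)$ if and only if it has no hyperbolic end. In both cases the monodromy can be kept fixed.
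\end{introtheorem}

In particular, every complete surface on $M$ can be approximated by complete surfaces with only generic singularities, without changing the conformal type or the monodromy. One cannot require in addition that the degree of the Gauss map be preserved (Example~\ref{ex:catenoid}).

Next we turn to families. Recall that the {\em cuspidal butterfly\/} and the {\em cuspidal $S_1^\pm$ singularities\/} are the $\A$-equivalence (right-left equivalence) classes of the germs $(x,\,5y^4+2xy,\,4y^5+xy^2)$ and $(x,\,y^2,\,y^3(x^2\pm y^2))$ at the origin. We set
\begin{gather*}
 f_{a,b}(x,y):=\bigl(x,\;y^3-3x^2y,\;q_5+(ax+bx^2)\,q_4\bigr),\\
 q_4:=\tfrac34y^4-\tfrac32x^2y^2,\qquad q_5:=\tfrac35y^5-x^2y^3 .
\end{gather*}
In the following, families are smooth, contain no totally umbilic member, and are parametrized by a cube. A property is {\em generic\/} if it holds on a residual set of families for each choice of the monodromies (see Section~\ref{sec:trans}).

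\begin{introtheorem}\label{thm:C}
Let $M$ be an open Riemann surface. In a generic one-parameter family $f_t\in\M(M)$, every singular point $p$ of $f_t$ is a cuspidal edge, a swallowtail or a cuspidal cross cap, except for a discrete set of pairs $(t,p)$. At each exceptional pair, the germ of $f_t$ is
\begin{enumerate}
 \item a cuspidal butterfly,
 \item a cuspidal $S_1^\pm$ singularity {\rm(}always $S_1^-$ for maxfaces\/{\rm)}, or
 \item $\A$-equivalent to $f_{a,b}$ for some $a>2$ and $b\in\{0,1\}$.
\end{enumerate}
The number $a$ is an $\A$-invariant. For $k\ge1$, no finite list of $\A$-equivalence classes contains all the singularities of a dense set of $k$-parameter families.
\end{introtheorem}

Thus a finite list of generic singularities exists exactly when there are no parameters. For $k\ge2$ we bound the degeneracy of the singular points (Corollary~\ref{cor:orders}), but we do not give normal forms.

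Theorems~\ref{thm:A} and \ref{thm:C} rest on a jet transversality theorem with any number of parameters (Theorem~\ref{thm:trans}). Its proof uses the period dominating sprays of Alarc\'on and Forstneri\v{c} \cite{AF}, and the idea of Alarc\'on, Forstneri\v{c} and L\'opez \cite{AFL1} of solving period problems by a scalar multiplier; see also \cite{FL} for families. The non-commutative period problem of \cmcone{} faces needs a further argument, given in Section~\ref{sec:period}. Approximation theorems for single-valued null curves in $\SL(2,\C)$ are due to Alarc\'on and Hidalgo \cite{AH}. The closest result to Theorem~\ref{thm:A} known to us is that of Sano \cite{Sn}, who approximates maxfaces on any open Riemann surface while prescribing the flux and the singularities on a discrete set. His theorem does not control the remaining singular points.

Theorem~\ref{thm:B} is modeled on the algebraic approximation of minimal surfaces by L\'opez \cite{L} and Alarc\'on and L\'opez \cite{AL}. Complete maxfaces of arbitrary genus with generic singularities were constructed on particular symmetric Riemann surfaces in \cite{FRUYY2}. The criteria for the first two types in Theorem~\ref{thm:C} are due to Ogata and Teramoto \cite{OT} and to Honda and Sato \cite{HS}. Those papers treat non-degenerate singular points, whereas the third type is degenerate.

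\section{Null forms}\label{sec:null}

Riemann surfaces are assumed to be connected. Let $\pi\colon\tM\to M$ be the universal covering, $x_0\in\tM$ a base point, and $\Gamma$ the deck transformation group. Functions on $M$ are identified with their pull-backs to $\tM$. The non-zero nilpotent elements of $\g:=\mathfrak{sl}(2,\C)$ are the matrices
\[
 N(s):=\begin{pmatrix}s_1s_2&-s_1^2\\ s_2^2&-s_1s_2\end{pmatrix},
 \qquad s=\begin{pmatrix}s_1\\s_2\end{pmatrix}\in\C^2\setminus\{0\}.
\]
They satisfy $N(s)s=0$ and $N(as)=aN(s)a^{-1}$ for $a\in\SL(2,\C)$. A {\em null form\/} is a $\g$-valued $1$-form $\phi$ on $\tM$ which is locally $N(s)\,dz$, with $s$ holomorphic and nowhere zero. Its {\em Weierstrass data\/} are $g=s_1/s_2$ and $\omega=\hat\omega\,dz=s_2^2\,dz$. We call $\phi$ {\em umbilic\/} if $g$ is constant.

We treat the two ambient spaces together, by defining a complex Lie group $G$, a real form $H\subset G$, and a map $\Pi$ which identifies $G/H$ with the ambient space.
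\begin{itemize}
 \item[(L)] For maxfaces, $G$ is the additive group $\g$, $H=\Pi^{-1}(0)$, and
 \[
  \Pi\begin{pmatrix}a&b\\c&-a\end{pmatrix}=\Re\bigl(-2a,\;c-b,\;\I(c+b)\bigr)\in L^3 .
 \]
 \item[(dS)] For \cmcone{} faces, $G=\SL(2,\C)$, $H=\SU(1,1)$, and $\Pi(X)=Xe_3X^*$, where $e_3=\operatorname{diag}(1,-1)$. Here $S^3_1$ is the set of Hermitian matrices of determinant $-1$.
\end{itemize}
We write $G$ multiplicatively, and denote by $\Ad$ its adjoint action. So in case (L), $F^{-1}dF$ means $dF$, and $\Ad$ is trivial.

\begin{fact}[{\cite[Theorem 2.6]{UY}, \cite[Theorem 1.9]{F}}]
A map $f$ on $M$ belongs to $\M(M)$ if and only if $f\circ\pi=\Pi\circ F$, where $F\colon\tM\to G$ is holomorphic and $\phi=F^{-1}dF$ is a null form with $|g|\not\equiv1$. The first fundamental form is $(1-|g|^2)^2|\omega|^2$, and the singular set is $\{|g|=1\}$.
\end{fact}

The lift $F$ is unique up to right multiplication by an element of $H$. Hence
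\begin{equation}\label{eq:mono}
 F\circ\tau=F\rho(\tau)^{-1}\qquad(\tau\in\Gamma)
\end{equation}
for a homomorphism $\rho\colon\Gamma\to H$, the {\em monodromy}. The form $dF\,F^{-1}$ is a fixed linear image of $\partial f$ in case (L), and equals $(\partial f)f^{-1}$ in case (dS). Therefore convergent sequences of surfaces have convergent lifts, and smooth families over a cube have smooth lifts.

Fix a homomorphism $\rho\colon\Gamma\to H$. A $\g$-valued holomorphic $1$-form $\phi$ on $\tM$ is {\em $\rho$-equivariant\/} if $\tau^*\phi=\Ad(\rho(\tau))\phi$ for all $\tau$. Given such a form, solve $F^{-1}dF=\phi$ with $F(x_0)=1$, and define the {\em periods\/}
\[
 P_\tau(\phi):=F(\tau x_0)\rho(\tau)\in G .
\]
Since $(F\circ\tau)\rho(\tau)$ solves the same equation, $F\circ\tau=P_\tau F\rho(\tau)^{-1}$. In particular, $\tau\mapsto P_\tau$ is a homomorphism. We say that $\phi$ {\em closes\/} on a connected set $K\ni\pi(x_0)$ if $P_\tau(\phi)=1$ for all $\tau$ represented by loops in $K$. If a non-umbilic equivariant null form closes on $M$, then each solution of $F^{-1}dF=\phi$ is the lift of a surface with monodromy $\rho$. Under a variation $\delta\phi$ we have $d(\delta F\,F^{-1})=\Ad(F)\delta\phi$, and so
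\begin{equation}\label{eq:var}
 \delta P_\tau\,P_\tau^{-1}=\int_{x_0}^{\tau x_0}\Ad(F)\,\delta\phi .
\end{equation}

\begin{lemma}\label{lem:span}
If $\phi=F^{-1}dF$ is a non-umbilic null form, then the values of $\Ad(F)\phi$ on any arc span $\g$.
\end{lemma}
\begin{proof}
For a non-umbilic null form, $\omega$, $g\omega$ and $g^2\omega$ are linearly independent, also on any arc by the identity theorem. So it is enough to see that the null form $\Ad(F)\phi$ is non-umbilic. This is trivial in case (L). In case (dS) it equals $N(Fs)\,dz$. Since $N(s)s=0$, we have $(Fs)'=Fs'$, and hence $\det(Fs,(Fs)')=\det(s,s')\not\equiv0$.
\end{proof}

Near a singular point, $g$ and $\hat\omega$ are holomorphic and non-zero. We set
\[
 \alpha:=\frac{dg}{g^2\omega},\qquad \partial_\theta:=\I\,g\frac{d}{dg}.
\]
A singular point $p$ is {\em non-degenerate\/} if $dg(p)\neq0$. Then $\theta=\arg g$ is a parameter on the singular curve through $p$, and $\partial_\theta$ is the derivative along this curve. Let $m(p)\in\{0,1,\dots,\infty\}$ be the order of vanishing at $p$ of $\Im(\alpha^2)=2\Re\alpha\Im\alpha$ along the curve. The known criteria can be restated as follows.

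\begin{fact}[{\cite[Theorem 3.1]{UY}, \cite[Theorems 2.4 and 3.4]{FSUY}}]\label{fact:criteria}
A singular point of a surface is a cuspidal edge if and only if it is non-degenerate with $m=0$. It is a swallowtail {\rm(}resp.\ a cuspidal cross cap\/{\rm)} if and only if it is non-degenerate, $m=1$, and $\alpha$ is real {\rm(}resp.\ purely imaginary\/{\rm)} there.
\end{fact}

Let $J^r$ be the manifold of $r$-jets of germs of null forms at points of $\tM$. For $1\le n\le r$, define subsets of $J^r$ by
\[
 D_n:=\{|g|=1,\ g'=\dots=g^{(n)}=0\},\qquad
 E_n:=\{|g|=1,\ g'\ne0,\ m\ge n\}.
\]
By Fact~\ref{fact:criteria}, a surface belongs to $S(K)$ if and only if $j^2\phi$ avoids $D_1\cup E_2$ over $K$.

\begin{lemma}\label{lem:strata}
The sets $D_n$ and $E_n$ are submanifolds of real codimension $2n+1$ and $n+1$, respectively, and $D_1\cup E_2$ is closed.
\end{lemma}
\begin{proof}
Near $\{|g|=1\}$, the derivatives of $g$ and $\hat\omega$ are coordinates on the fibers of $J^r$. This settles the case of $D_n$. Where $g'\neq0$, the coordinates $\hat\omega^{(j)}$ $(j<r)$ can be replaced by $\partial_\theta^j\alpha$, or locally by $\partial_\theta^j(\alpha^2)$. There $E_n$ is given by $|g|=1$ and $\Im\partial_\theta^j(\alpha^2)=0$ $(0\le j<n)$. Finally, $\partial_\theta(\alpha^2)=2\I\,\alpha'/(g\hat\omega)$, so
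\begin{equation}\label{eq:closed}
 D_1\cup E_2=D_1\cup\bigl\{|g|=1,\ \Im(\alpha^2)=0,\ \Re\bigl(\alpha'/(g\hat\omega)\bigr)=0\bigr\},
\end{equation}
which is closed.
\end{proof}

\section{The period problem}\label{sec:period}

A compact set $K\subset M$ is {\em Runge\/} if $M\setminus K$ has no relatively compact component. Let $A(K)$ be the Banach space of continuous functions on $K$ which are holomorphic in $\Int K$. For a Runge set $K$, the space $\O(M)$ of holomorphic functions is dense in $A(K)$; this is the Bishop--Mergelyan theorem (see \cite[Chapter 1]{AFL2}). By a {\em Runge domain\/} we mean a connected, smoothly bounded, compact Runge set with $\pi(x_0)$ in its interior. Such domains exhaust $M$.

Put $T=[0,1]^k$ $(k\ge0)$. A {\em family\/} is always smooth in $t\in T$. For a family of functions $u_t$, let $\|u\|_{d,K}$ be the supremum on $T\times K$ of its $t$-derivatives of order at most $d$. The aim of this section is the following.

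\begin{proposition}\label{prop:close}
Let $\rho_t\colon\Gamma\to H$ be a family of homomorphisms, and $\phi_t$ a family of non-umbilic $\rho_t$-equivariant null forms which close on a Runge domain $K$. For any $\epsilon>0$ and $d\ge0$, there is a family $u_t\in\O(M)$ such that $\|u\|_{d,K}<\epsilon$ and $e^{u_t}\phi_t$ closes on $M$ for all $t\in T$.
\end{proposition}

Two elementary principles will be used repeatedly. In both, $t$ ranges over a compact parameter space.
\begin{itemize}
 \item[(a)] If linear maps with finite-dimensional target are surjective and depend continuously on $t$, then they are all surjective on one finite-dimensional subspace of the source.
 \item[(b)] Let $\Psi(t,w,v)\in G^l$ be smooth, where $w$ lies in a Banach space and $v$ in a Euclidean space. Suppose that $\Psi(t,0,0)=1$ and that $\partial_v\Psi(t,0,0)$ is surjective. Then $\Psi(t,w,v)=1$ has a unique small solution $v(t,w)$ orthogonal to the kernel of $\partial_v\Psi(t,0,0)$. It is defined and smooth for $w$ in a ball independent of $t$, and $v(t,0)=0$.
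\end{itemize}

A Runge domain $K$ deformation retracts onto a bouquet $C=C_1\cup\dots\cup C_l$ of loops at $\pi(x_0)$, which is again Runge. Write $P_K(\phi)\in G^l$ for the periods along these loops. Then $\phi$ closes on $K$ if and only if $P_K(\phi)=1$.

\begin{lemma}\label{lem:onto}
Let $\phi$ be a non-umbilic equivariant null form, $q\in M$ and $r\ge0$. The derivative of $P_K$ at $\phi$ is surjective on the space of variations $u\phi$, where $u\in\O(M)$ has vanishing $r$-jet at $q$.
\end{lemma}
\begin{proof}
Take $w\in\O(M)\setminus\{0\}$ with vanishing $r$-jet at $q$. By \eqref{eq:var}, a linear functional which annihilates the image is given by $\ell_1,\dots,\ell_l\in\g^*$ satisfying
\[
 \sum_i\int_{\tilde C_i}uw\,\ell_i\bigl(\Ad(F)\phi\bigr)=0\qquad(u\in\O(M)),
\]
where $\tilde C_i$ is the lift of $C_i$ starting at $x_0$. By the Bishop--Mergelyan theorem, this holds for all continuous $u$ on $C$. Hence $\ell_i(\Ad(F)\phi)$ vanishes along $\tilde C_i$, and $\ell_i=0$ by Lemma~\ref{lem:span}.
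\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:close}]
It suffices to make the forms close on a given Runge domain $K'$ with $K\subset\Int K'$. Indeed, applying this successively along an exhaustion $K=K_0\subset K_1\subset\cdots$, we get families $u^j$ with $\|u^j\|_{d+j,K_j}<2^{-j-2}\epsilon$, and $u=\sum_{j\ge0}u^j$ is as required.

Each component of $K'\setminus\Int K$ meets both $\partial K$ and $\partial K'$. Thus $K'$ is a regular neighborhood of a Runge set $\Lambda=K\cup\gamma_1\cup\dots\cup\gamma_n$, where the $\gamma_i$ are disjoint arcs meeting $K$ exactly at their endpoints. We are free to move these arcs by isotopies. Complete $\gamma_i$ to a loop at $\pi(x_0)$ by paths in $K$, and let $\tau_i\in\Gamma$ be its class. A form closes on $K'$ if and only if $P_K=1$ and $P_{\tau_i}=1$ for all $i$. For $u\in A(\Lambda)$, these periods of $e^u\phi_t$ are defined by solving the differential equation along the lifted loops.

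\smallskip
{\it Step 1: there are arcs $\gamma_i$ and a family $u_t\in A(\Lambda)$, vanishing on $K$, such that all these periods of $e^{u_t}\phi_t$ equal $1$.}
We treat each arc $\gamma=\gamma_i$ separately, and put $\tau=\tau_i$. Let $F_t$ solve $F_t^{-1}dF_t=\phi_t$ with $F_t(x_0)=1$. Take a small coordinate square $\Delta=[-2,2]^2\subset\Int K'\setminus K$ which meets $\Lambda$ only in the piece $[-2,2]\times\{0\}$ of $\gamma$. The squares for different arcs are chosen disjoint. We identify $\Delta$ with its lift along the lifted loop.

For $|c|\le1$, let $I_c=[-1,1]\times\{c\}$. Given a continuous function $u$ on $I_c\cong[-1,1]$ which vanishes at the endpoints, solve $F^{-1}dF=e^u\phi_t$ along $I_c$ with $F=F_t$ at the left endpoint. At the right endpoint we then have $F=a(t,c,u)F_t$ for some $a(t,c,u)\in G$. Here $a(t,c,0)=1$, and the derivative
\[
 u\longmapsto\int_{I_c}u\,\Ad(F_t)\phi_t
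\]
of $a$ at $u=0$ is surjective by Lemma~\ref{lem:span}. By (a) and (b), there is a neighborhood $U$ of $1\in G$, {\em independent of $c$}, such that every smooth map $T\to U$ has the form $t\mapsto a(t,c,u_t)$ for a family $u_t$.

Since $T$ is contractible and $G$ is connected, the map $t\mapsto P_\tau(\phi_t)^{-1}$ is smoothly homotopic to the constant $1$. Subdividing the homotopy, we obtain
\[
 P_\tau(\phi_t)^{-1}=a_1(t)\,a_2(t)\cdots a_\nu(t)
\]
with smooth maps $a_j\colon T\to U$. Now deform $\gamma$ inside $\Delta$ to an embedded meander which runs through $\nu$ distinct segments $I_{c_1},\dots,I_{c_\nu}$ in this order, each from left to right. Choose $u_t$ on $I_{c_j}$ so that $a(t,c_j,u_t)=a_j(t)$, and set $u_t=0$ on the rest of $\gamma$. After passing through $I_{c_j}$, the solution for $e^{u_t}\phi_t$ along the lifted loop equals $a_1\cdots a_jF_t$. Hence the new period is $a_1\cdots a_\nu P_\tau(\phi_t)=1$.

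\smallskip
{\it Step 2: holomorphic approximation.}
Let $P(t,u)\in G^{l+n}$ be the collection of the periods of $e^u\phi_t$. This is a smooth map on $T\times A(\Lambda)$, and $P(t,u_t)=1$. Its derivative in $u$ at $(t,u_t)$ is surjective. In fact, the first $l$ periods can be varied freely by Lemma~\ref{lem:onto}. Functions supported on a subarc of $\gamma_i$ where $u_t=0$ vary only $P_{\tau_i}$, and vary it freely by Lemma~\ref{lem:span}.

Since $\O(M)$ is dense in $A(\Lambda)$, principle (a) gives a finite-dimensional space $V\subset\O(M)$ on which the derivative is surjective for all $t$. By (b), there is a smooth $v(t,w)\in V$, defined for small $w\in A(\Lambda)$, such that
\[
 P\bigl(t,\,u_t+w+v(t,w)\bigr)=1,\qquad v(t,0)=0 .
\]
Approximate $u_t$ by a Bernstein polynomial in $t$, and its coefficients by elements of $\O(M)$. This gives a family $u_t+w_t\in\O(M)$ with $\|w\|_{d,\Lambda}$ as small as we like. Then $\tilde u_t=u_t+w_t+v(t,w_t)$ lies in $\O(M)$, and $e^{\tilde u_t}\phi_t$ closes on $K'$. Since $u_t=0$ on $K$, the norm $\|\tilde u\|_{d,K}$ is arbitrarily small.
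\end{proof}

\begin{corollary}\label{cor:exist}
Every homomorphism $\rho\colon\Gamma\to H$ is the monodromy of a non-umbilic surface on $M$.
\end{corollary}
\begin{proof}
Holomorphic vector bundles on $M$ are trivial \cite[\S\S30--31]{Fo}. So there is a nowhere vanishing holomorphic $1$-form $\vartheta$ on $M$, and in case (dS) there is a holomorphic $B\colon\tM\to\operatorname{GL}(2,\C)$ with $B\circ\tau=\rho(\tau)B$. Put $B=1$ in case (L). For $u\in\O(M)$, the null form $BN({}^t(u,1))B^{-1}\vartheta$ is equivariant, and it is non-umbilic for a suitable $1$-jet of $u$ at $\pi(x_0)$. Apply Proposition~\ref{prop:close} with $K$ a disc.
\end{proof}

\section{Singularities of generic surfaces}\label{sec:trans}

Fix a family of homomorphisms $\rho_t\colon\Gamma\to H$ $(t\in T=[0,1]^k)$. Let $\F(\rho)$ be the space of families of holomorphic maps $F_t\colon\tM\to G$ such that $\phi_t=F_t^{-1}dF_t$ is a non-umbilic null form and \eqref{eq:mono} holds with $\rho_t$. We give it the compact open $C^\infty$-topology on $T\times\tM$. It is a $G_\delta$ subset of a completely metrizable space, and hence a Baire space. A property of families of surfaces is {\em generic\/} if it holds on a residual subset of $\F(\rho)$ for every choice of $\rho_t$. Every family of non-umbilic surfaces can then be approximated by families which have the property and the same monodromies.

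\begin{theorem}\label{thm:trans}
Let $W\subset J^r$ be a real submanifold. The families for which
\[
 T\times\tM\ni(t,x)\longmapsto j^r_x\phi_t\in J^r
\]
is transversal to $W$ form a residual subset of $\F(\rho)$.
\end{theorem}

If $W$ has codimension greater than $k+2$, transversality means that $W$ is avoided. So Lemma~\ref{lem:strata} yields:

\begin{corollary}\label{cor:orders}
In a generic $k$-parameter family, $m\le k+1$ at every non-degenerate singular point, and $dg$ vanishes to order at most $(k+1)/2$ at every singular point.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Let $\Omega\subset\tM$ and $W_0\subset W$ be compact. Let $\mathcal U$ be the set of families which are transversal to $W$ at all points of $T\times\Omega$ mapped into $W_0$. This set is open, and countably many such sets suffice. So we need only prove that $\mathcal U$ is dense.

Take $(F_t)\in\F(\rho)$. Enlarging $\Omega$, we may assume that it is connected, contains $x_0$, and contains the compact set on which we wish to approximate. Choose a Runge domain $K$ with $\pi(\Omega)\subset\Int K$. For $v=(u,B)\in\O(M)\oplus\O(M,\g)$, put
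\[
 \phi_t^v:=e^u\exp(B_t)\,\phi_t\exp(-B_t),\qquad B_t:=\Ad(F_t)^{-1}B,
\]
where the products are matrix products. By \eqref{eq:mono}, this is a $\rho_t$-equivariant null form. Its first variation at $v=0$ is $u\phi_t+[B_t,\phi_t]$.

For each $(t,x)$, the map
\[
 v\longmapsto\bigl(P_K(\phi_t^v),\;j^r_x\phi_t^v\bigr)
\]
into the product of $G^l$ and the fiber of $J^r$ over $x$ has surjective derivative at $v=0$. Indeed, $\SL(2,\C)$ acts transitively on the non-zero nilpotent matrices, and the $r$-jet of $B$ at $\pi(x)$ is arbitrary. So $B$ produces every variation of the jet. By Lemma~\ref{lem:onto}, $u$ then produces every variation of $P_K$ without affecting the jet. By (a), the derivative is surjective on one finite-dimensional space $V$ for all $(t,x)\in T\times\Omega$.

By (b), for small $\zeta\in V$ there is a smooth $v(t,\zeta)\in V$ with $v(t,0)=0$ such that
\[
 \phi_{t,\zeta}:=\phi_t^{\,\zeta+v(t,\zeta)}
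\]
closes on $K$. The derivative of $\zeta\mapsto\zeta+v(t,\zeta)$ at $0$ is the orthogonal projection onto the kernel of the derivative of $P_K$. Consequently, for each $t$, the map $(x,\zeta)\mapsto j^r_x\phi_{t,\zeta}$ is a submersion near $\Omega\times\{0\}$, uniformly in $t$. By Sard's theorem in its parametric form \cite[Chapter II]{GG}, there are arbitrarily small $\zeta$ for which $(t,x)\mapsto j^r_x\phi_{t,\zeta}$ is transversal to $W$ on $T\times\Omega$. For small $\zeta$, these forms are non-umbilic.

Fix such a $\zeta$. Proposition~\ref{prop:close} gives $u_t$, arbitrarily small on $K$ together with any given number of $t$-derivatives, such that $e^{u_t}\phi_{t,\zeta}$ closes on $M$. By the Cauchy estimates, this does not destroy the open condition defining $\mathcal U$. Integrating $e^{u_t}\phi_{t,\zeta}$ with the initial value $F_t(x_0)$, we obtain an element of $\mathcal U$ close to $(F_t)$.
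\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For compact $K$, the set $S(K)$ is open, because $D_1\cup E_2$ is closed and convergent sequences of surfaces have convergent lifts. Hence $S(M)$ is a $G_\delta$ set. An umbilic surface has no singular points, so it belongs to $S(M)$. A non-umbilic surface with monodromy $\rho$ is a limit of surfaces in $S(M)$ with monodromy $\rho$, by Corollary~\ref{cor:orders} with $k=0$ and Fact~\ref{fact:criteria}.
\end{proof}

\begin{remark}
The normalized statement of \cite{FSUY} is recovered as follows. On a simply connected plane domain, approximate the surface with data $(e^h,dz)$ by one in $S(M)$ with data $(\tilde g,\tilde\omega)$. On a large Jordan subdomain, $w=\int\tilde\omega$ is a coordinate close to $z$, and $\tilde g=e^{\tilde h(w)}$ with $\tilde h$ close to $h$. It remains to approximate $\tilde h$ by polynomials and use openness.
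\end{remark}

\section{Singularities of complete surfaces}\label{sec:complete}

Let $M=\bM\setminus\{p_1,\dots,p_e\}$, where $\bM$ is compact and $e\ge1$. Let $\tau_j\in\Gamma$ be a loop around $p_j$. In case (dS), the end $p_j$ is hyperbolic if $|\trace\rho(\tau_j)|>2$. The multipliers of Section~\ref{sec:period} may have essential singularities at the ends, so we now perturb the spinor $s$ within a finite-dimensional space of meromorphic sections.

Let $f$ be a non-umbilic surface with null form $\phi$ and monodromy $\rho$. In case (dS), assume that it has no hyperbolic end. Fix a square root $\Sigma$ of the canonical bundle of $\bM$. Then $\phi=N(s)$ for a nowhere vanishing holomorphic section $s$ of $\pi^*\Sigma\otimes\C^2$, unique up to sign. We have $\tau^*s=\hat\rho(\tau)s$ for a homomorphism $\hat\rho\colon\Gamma\to\SU(1,1)$, where $\hat\rho(\tau)=\pm1$ in case (L) and $\hat\rho(\tau)=\pm\rho(\tau)$ in case (dS). Thus $s$ is a section of the rank two bundle $E$ on $M$ obtained by tensoring $\Sigma$ with the flat bundle of $\hat\rho$.

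Every holomorphic section $v$ of $E$ defines an equivariant form $N(v)$, which is a null form if $v$ has no zeros. Take a Runge domain $K$ which is a deformation retract of $M$, and put $P(v):=P_K(N(v))$. This depends holomorphically on $v|_K$. If $v$ has no zeros and $P(v)=1$, the line element of the resulting surface is $|h(v)|$, where
\[
 h(v):=|v_1|^2-|v_2|^2
\]
is invariant under $\SU(1,1)$.

Let $z$ be a coordinate centered at $p_j$. After a conjugation in $\SU(1,1)$, we can write $\hat\rho(\tau_j)=\exp(2\pi\I R)$, where either
\begin{align*}
 R&=\operatorname{diag}(\mu,-\mu)&&(\mu\in\R),\quad\text{or}\\
 R&=\mu\cdot1+cN_0&&(\mu\in\{0,\tfrac12\},\ c\in\R\setminus\{0\}),
\end{align*}
and $N_0:=N({}^t(1,1))$. Near $p_j$, the sections of $E$ are $z^R\hat v(z)\sqrt{dz}$ with $\hat v$ single-valued. We extend $E$ to a bundle $\bE$ on $\bM$ by declaring such a section holomorphic at $p_j$ when $\hat v$ is. Put
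\[
 D:=p_1+\dots+p_e,\qquad V_n:=H^0\bigl(\bM,\bE(nD)\bigr)\quad(n\ge1).
\]
For $v\in V_n$ we have $\hat v=z^{-n}(a+O(z))$, and we call $a\in\C^2$ the {\em leading coefficient\/} of $v$ at $p_j$.

\begin{lemma}\label{lem:end}
If $a_1a_2\ne0$ and $|a_1|\ne|a_2|$, then $|h(v)|\ge C|dz|/|z|$ near $p_j$ for some $C>0$.
\end{lemma}
\begin{proof}
For the two types of $R$, the function $h(v)/|dz|$ is respectively
\begin{gather*}
 |z|^{-2n}\bigl(|z|^{2\mu}|a_1+O(z)|^2-|z|^{-2\mu}|a_2+O(z)|^2\bigr),\\
 |z|^{2\mu-2n}\bigl(2c\,|a_1-a_2+O(z)|^2\log|z|+O(1)\bigr).
\end{gather*}
In each case the factor in parentheses is bounded away from zero as $z\to0$.
\end{proof}

The next lemma gives control of the jets at all points of $\bM$ at once, including the ends.

\begin{lemma}\label{lem:uniform}
There are an integer $n_1$ and a neighborhood $\mathcal V$ of $s$, in the uniform norm on $K$, such that
\[
 (dP_v,\,j^2_q)\colon V_n\longrightarrow\g^l\oplus J^2_q\bigl(\bE(nD)\bigr)
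\]
is surjective for all $n\ge n_1$, $v\in\mathcal V$ and $q\in\bM$.
\end{lemma}
\begin{proof}
Let $V_{n,q}:=H^0(\bM,\bE(nD-3q))$. By Serre duality, $H^1(\bM,\bE(nD-3q))=0$ for all $q\in\bM$ once $n\ge n_0$, say. For such $n$, the map $j^2_q$ is surjective on $V_n$. Its kernel $V_{n,q}$ therefore depends continuously on $q$. It remains to show that $dP_v$ is surjective on $V_{n,q}$.

The union $\bigcup_nV_{n,q}$ is dense in the space of holomorphic sections of $\bE(-3q)$ over $M$. Indeed, for large $n$ finitely many elements of $V_{n,q}$ generate this bundle over $M$. Every holomorphic section is a combination of them with coefficients in $\O(M)$, by Cartan's Theorem B. By Runge's theorem, the coefficients can be approximated by meromorphic functions on $\bM$ with poles only at the $p_j$.

Since $N$ is quadratic, the variation $us$ of $s$ induces the variation $2u\phi$ of $\phi$. By Lemma~\ref{lem:onto} and the density just proved, for each $q\in\bM$ the map $dP_s$ is surjective on some $V_{n,q}$. Thus the sets
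\[
 O_n:=\{q\in\bM\,;\,dP_s\text{ is surjective on }V_{n,q}\}\qquad(n\ge n_0)
\]
are open, increase with $n$, and cover $\bM$. By compactness, $O_{n_1}=\bM$ for some $n_1$. By compactness again, $dP_v$ is surjective on every $V_{n_1,q}$ for all $v$ near $s$. Since $V_{n_1,q}\subset V_{n,q}$ for $n\ge n_1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
First let $f$ be as above. As in the preceding proof, we can approximate $s$ on any compact set by a section in some $V_n$ with $n\ge n_1$. By (b), we can add a small element of $V_{n_1}$ so that $P=1$. Hence the set
\[
 Z:=\{v\in V_n\cap\mathcal V\,;\,P(v)=1\}
\]
contains a section as close to $s$ as we wish, if $n$ is large. By Lemma~\ref{lem:uniform}, $Z$ is a complex manifold, and $j^2_q$ is surjective on each tangent space of $Z$ for every $q\in\bM$.

It follows that $(v,x)\mapsto j^2_xv$ is a submersion on $Z\times\tM$. The jets with value zero form a submanifold of real codimension $4$. On its complement, $N$ induces a local diffeomorphism to $J^2$, in which $D_1$ and $E_2$ have codimension $3$. By Sard's theorem, almost every $v\in Z$ has no zeros on $M$, and $j^2N(v)$ avoids $D_1\cup E_2$.

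Taking $q=p_j$, we see that the leading coefficient at $p_j$ is a submersion $Z\to\C^2$. So almost every $v\in Z$ also satisfies the assumption of Lemma~\ref{lem:end} at every end. Such a $v$ close to $s$ defines a complete surface in $S(M)$ which is close to $f$ and has monodromy $\rho$.

Next let $f$ be umbilic. Then $\phi=N(s_0)\,dw$, where $s_0$ is constant with $h(s_0)\neq0$, and $w\colon\tM\to\C$ is an immersion. So $f\circ\pi=f_0\circ w$, where $f_0$ is an injective parametrization of a plane or a horosphere by $\C$. Hence $w$ is single-valued on $M$, and $\rho$ is trivial. Take a constant vector $s_0'$ independent of $s_0$. The null forms $N(s_0+\epsilon ws_0')\,dw$ are pulled back from $\C$, so they define non-umbilic surfaces with trivial monodromy, which tend to $f$ as $\epsilon\to0$. This reduces the assertion to the previous case.

Finally, a complete \cmcone{} face has no hyperbolic end, as shown in \cite{FRUYY1}. In fact, $|g|\ne1$ near an end, so $g$ or $1/g$ maps the universal cover of a punctured disc equivariantly into the unit disc. By the Schwarz--Pick lemma, $\rho(\tau_j)$ has translation length zero. The condition $|\trace\rho(\tau_j)|\le2$ passes to limits, which proves the necessity.
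\end{proof}

Combining this with Corollary~\ref{cor:exist}, we obtain:

\begin{corollary}
Every finitely punctured compact Riemann surface $M$ carries a complete maxface in $S(M)$ with any prescribed flux. It also carries a complete \cmcone{} face in $S(M)$ with any prescribed monodromy for which no end is hyperbolic.
\end{corollary}

\begin{example}\label{ex:catenoid}
The Lorentzian catenoid is the complete maxface on $\C\setminus\{0\}$ with data $(z,dz/z^2)$. The data of a complete maxface are meromorphic at the ends \cite{UY}. Consider a nearby complete maxface with $\deg g=1$. The differential $\omega\,dg$ has no zeros on $\C\setminus\{0\}$, so it equals $c\,dz^2/z^2$ by comparison of winding numbers. After a Lorentz transformation we may assume $g(0)=0$, that is, $1/g=b_0+b_1/z$. The residue of $(-2g,1+g^2,\I(1-g^2))\omega$ at $0$ is
\[
 (-2c,\;2cb_0,\;2\I\,cb_0).
\]
It must be real, so $c\in\R$ and $b_0=0$. Then $\alpha=1/c$ is a real constant, and $m=\infty$ at every singular point. Therefore, when Theorem~\ref{thm:B} is applied to the catenoid, the degree of $g$ must increase.
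\end{example}

\begin{remark}
No increase is needed for a complete maxface with zero flux. In that case $(\lambda g,e^{\I\beta}\omega/\lambda)$ defines a complete maxface for $\lambda$ near $1$ and $\beta\in\R$, and $\alpha$ is replaced by $e^{-\I\beta}\alpha$. Choose $\lambda$ so that $g$ has no critical point on $\{|\lambda g|=1\}$. Sard's theorem for $\arg\alpha$ on this curve shows that almost every $\beta$ gives a surface in $S(M)$. We do not know the least increase needed in general.
\end{remark}

\section{Singularities of one-parameter families}\label{sec:family}

For non-degenerate singular points, we use the following consequence of known criteria.

\begin{fact}[{\cite{OT}, \cite[Theorems 5.3 and 5.7]{HS}}]\label{fact:m2}
Let $p$ be a non-degenerate singular point with $m(p)=2$. If $\alpha(p)$ is real, then $p$ is a cuspidal butterfly. If $\alpha(p)$ is purely imaginary, then $p$ is a cuspidal $S_1^-$ singularity in case {\rm(L)}, and a cuspidal $S_1^\pm$ singularity in case {\rm(dS)} provided that $|\Re\partial_\theta^2\alpha(p)|\ne12$.
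\end{fact}

At a degenerate singular point, the number
\[
 c:=\frac{g''}{2g^3\hat\omega^2}=\frac{\alpha'}{2g\hat\omega}
\]
does not depend on the coordinate. We shall prove the following normal form.

\begin{theorem}\label{thm:normal}
Let $p$ be a degenerate singular point of a surface $f$ at which $\Re c\ne0$ and $\Im c\ne0$. Then the germ of $f$ at $p$ is $\A$-equivalent to $f_{a,b}$, where
\[
 a=\frac{2|c|}{|\Im c|}>2,\qquad b\in\{0,1\}.
\]
Germs $f_{a,b}$ with different values of $a>2$ are not $\A$-equivalent.
\end{theorem}

We begin by constructing an invariant. Let $f$ be a frontal germ at $p$ with dense regular set and $\operatorname{rank}df_p=1$. Thus there is a nowhere vanishing covector field $L$ along $f$ which annihilates $df$. Let $\lambda$ be the signed area density, that is, the volume spanned by the two partial derivatives of $f$ and a vector field transversal to $\ker L$. Both $L$ and $\lambda$ are unique up to non-vanishing factors. Let $\eta$ span $\ker df_p$, and let $\xi\neq0$ be a linear form with $\xi(\eta)=0$.

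Consider the functions $L(W\circ f)$, where $W$ is a vector field on the target. Let $\Q(f)$ be the space of Hessians at $p$ of those among them whose $1$-jets vanish at $p$. Suppose that $d\lambda(p)=0$, that the Hessian $\ell$ of $\lambda$ is non-degenerate, and that $\Q(f)$ is spanned by $\xi^2$ and a form $\sigma$ with $\sigma(\eta,\eta)\ne0$. We set
\[
 I(f):=\frac{\ell(\eta,\eta)\;\ell^{-1}(\sigma_\eta,\sigma_\eta)}{\sigma(\eta,\eta)^2},
 \qquad\sigma_\eta:=\sigma(\eta,\cdot\,),
\]
where $\ell^{-1}$ is the dual form. This number is unchanged if $\ell$, $\sigma$ or $\eta$ is rescaled, or if a multiple of $\xi^2$ is added to $\sigma$. Hence it is an $\A$-invariant.

\begin{lemma}\label{lem:inv}
In the situation of Theorem~\ref{thm:normal}, the above assumptions hold, $\ell$ is indefinite, $\ell(\eta,\eta)\ne0$, and $I(f)=-(\Re c/\Im c)^2$.
\end{lemma}
\begin{proof}
The rotations $(g,\omega)\mapsto(e^{\I\beta}g,e^{-\I\beta}\omega)$ do not change $c$. So we may assume that $g(p)=1$, $F(p)=1$ and $\omega=dz$, where $z=u+\I v$ is centered at $p$. Then $g=1+cz^2+O(3)$ and $F=1+zN_0+O(3)$ in case (dS), while $F=zN_0+O(3)$ in case (L). Here $O(3)$ means $O(|z|^3)$.

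We use the expressions for $L$ and $\lambda$ in \cite[Sections 2 and 3]{FSUY}. In both cases, $\lambda$ is a non-vanishing multiple of $|g|^2-1$. In case (L), $L$ is the Euclidean product with $(1+|g|^2,2\Re g,2\Im g)$. In case (dS), it is the Lorentz product with
\[
 F\begin{pmatrix}1+|g|^2&2g\\2\bar g&1+|g|^2\end{pmatrix}F^*.
\]
Let $\mathbf n$ be the matrix all of whose entries are $1$. Then $N_0e_3=\mathbf n$, $N_0\mathbf n=0$ and $N_0e_3N_0^*=0$. Using these identities in case (dS), we find in both cases
\[
 f=f(p)+u\,\mathbf e+O(3),\qquad
 L=\bigl(1+\Re(cz^2)\bigr)L_0+\Im(cz^2)\,L_1+O(3).
\]
Here $\mathbf e$ is $(-2,2,0)$ or $2\mathbf n$, and $L_0$, $L_1$ are constant covectors of $L^3$ or $L^4$, linearly independent on the tangent space at $f(p)$. In particular, $\eta=\partial/\partial v$.

If $L(W\circ f)$ vanishes at $p$, its $2$-jet is $L_1(W_{f(p)})\Im(cz^2)$ plus a polynomial in $u$. The coefficients of $\Im(cz^2)$, $u$ and $u^2$ can be chosen independently by the choice of $W$. Hence $\Q(f)$ is spanned by $u^2$ and $\Im(cz^2)$, and we may take
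\[
 \ell(z,w)=\Re(czw),\qquad \sigma(z,w)=\Im(czw),\qquad \eta=\I .
\]
Then $\ell(\eta,\eta)=-\Re c$, $\sigma(\eta,\eta)=-\Im c$, and $\sigma_\eta=\ell(1,\cdot\,)$. The last equality gives $\ell^{-1}(\sigma_\eta,\sigma_\eta)=\Re c$, and the lemma follows.
\end{proof}

From now on, put $Y:=y^3-3x^2y$, so that
\[
 Y_y=3(y^2-x^2),\qquad (q_4)_y=yY_y,\qquad (q_5)_y=y^2Y_y .
\]
Let $\mathcal R$ be the ring of germs of smooth functions of $x$ and $Y$. The next lemma is known from Ishikawa's theory of openings (see \cite{I}). We include a proof because we need it with a parameter.

\begin{lemma}\label{lem:module}
If $Z(x,y)$ is a smooth germ such that $Z_y$ is divisible by $Y_y$, then $Z=C+Aq_4+Bq_5$ for some $A,B,C\in\mathcal R$. If $Z$ depends smoothly on a parameter, so can $A$, $B$ and $C$.
\end{lemma}
\begin{proof}
By the Malgrange preparation theorem \cite[Chapter IV]{GG}, the ring of smooth germs is generated over $\mathcal R$ by $1,y,y^2$. Consider its quotient by $\mathcal R+\mathcal Rq_4+\mathcal Rq_5$. The identities
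\begin{equation}\label{eq:q}
 q_4=\tfrac34(Yy+x^2y^2),\qquad q_5=\tfrac35(Yy^2+4x^4y)+\tfrac45x^2Y
\end{equation}
show that $Yy$ and $Yy^2$ are multiples of $x$ in this quotient. By the preparation theorem again, the quotient is generated by $y$ and $y^2$ over the functions of $x$. So $Z$ is congruent to some $c_1(x)y+c_2(x)y^2$. Then $c_1+2c_2y$ is divisible by $Y_y$, so it vanishes on $y=\pm x$, and $c_1=c_2=0$. A parameter can be included among the variables throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
{\it Step 1: the leading terms.}
Choose target coordinates such that $L$ does not vanish on the third coordinate vector. The first two components of $f$ form a map germ of the plane, of rank one at $p$, whose Jacobian is a non-vanishing multiple of $\lambda$. Saji's criterion \cite{Sj} states that such a germ is $\A$-equivalent to the beaks $(x,Y)$ if its Jacobian has an indefinite non-degenerate critical point and the Hessian does not vanish on the kernel direction. This applies by Lemma~\ref{lem:inv}. So we may assume that $f=(x,Y,Z)$, and that $L$ has components $(-\kappa,-\mu,1)$, where
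\begin{equation}\label{eq:mu}
 Z_y=\mu Y_y,\qquad \kappa=Z_x-\mu Y_x .
\end{equation}
By Lemma~\ref{lem:module} and a change of the third coordinate, $Z=Aq_4+Bq_5$. Then $\mu=Ay+By^2+O(4)$ and $\kappa=O(3)$, while $f=(x,0,0)+O(3)$.

If $A(0)\ne0$, then $\Q(f)$ is contained in the span of $x^2$ and $xy$, contrary to $\sigma(\eta,\eta)\ne0$. Hence $A(0)=0$, and $\Q(f)$ is spanned by $x^2$ and $A_x(0)xy+B(0)y^2$. For the same reason, $B(0)\neq0$. Dividing the third coordinate by $B$, we may assume that
\[
 Z=q_5+Aq_4,\qquad A=ax+bx^2+\tilde A,\qquad\tilde A\in(x^3,Y)\mathcal R,
\]
and, replacing $x$ by $-x$ if necessary, that $a\ge0$. For any germ of this form, we can take $\ell=y^2-x^2$ and $\sigma=y^2+axy$, which gives
\[
 I(f)=1-\frac{a^2}4 .
\]
So $a$ is an invariant, and Lemma~\ref{lem:inv} gives $a=2|c|/|\Im c|>2$.

\smallskip
{\it Step 2: removal of $\tilde A$.}
For $0\le\epsilon\le1$, put
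\[
 A_\epsilon=ax+bx^2+\epsilon\tilde A,\qquad Z=q_5+A_\epsilon q_4,\qquad f_\epsilon=(x,Y,Z),
\]
and define $\mu,\kappa$ by \eqref{eq:mu}. We show that this family is trivial near each value of $\epsilon$. All functions below depend smoothly on $\epsilon$, and functions on the target are composed with $f_\epsilon$.

Call a pair $(U,V)$ of functions on the target {\em admissible\/} if $V-UY_x=\chi Y_y$ for a smooth $\chi$, and $U,V,\chi$ vanish at the origin. Admissible pairs form an $\mathcal R$-module. For such a pair,
\begin{equation}\label{eq:lift}
 df_\epsilon(U\partial_x+\chi\partial_y)=(U,\;V,\;\kappa U+\mu V).
\end{equation}
Moreover, $(\kappa U+\mu V)_y$ is divisible by $Y_y$, because $\kappa_y=\mu_xY_y-\mu_yY_x$. The pairs
\[
 (U_1,V_1)=\bigl(0,\;Z-\tfrac15x^2Y+\tfrac34x^4A_\epsilon\bigr),\qquad (U_2,V_2)=(Y,\;12x^5)
\]
are admissible, since
\[
 V_1=(y^2-x^2)^2\bigl(\tfrac35y+\tfrac34A_\epsilon\bigr),\qquad
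 V_2-U_2Y_x=6x(y^2-x^2)(y^2-2x^2).
\]
Put $Z_i=\kappa U_i+\mu V_i$. By Lemma~\ref{lem:module} and $q_5=Z-A_\epsilon q_4$, we can write
\[
 Z_i=C_i+B_iZ+I_iq_4\qquad(B_i,C_i,I_i\in\mathcal R).
\]

We have $\mu=y^2+axy+O(3)$ and $\kappa=4xy^3+\frac34ay^4+\frac32ax^2y^2+O(5)$. Expanding the products gives
\begin{align*}
 Z_1&=\bigl(\tfrac45Y+\tfrac{36}5ax^3\bigr)q_4+\bigl(3+\tfrac54a^2\bigr)x^2q_5+\tfrac{27}{20}axY^2-\tfrac14a^2x^4Y+O(8),\\
 Z_2&=(aY+16x^3)\,q_4+5ax^2q_5+4xY^2-4ax^4Y+O(8).
\end{align*}
By \eqref{eq:q}, the homogeneous polynomials $1,q_4,q_5$ are linearly independent over $\R[x,Y]$. So we may compare Taylor coefficients degree by degree. Giving $x$ and $Y$ the weights $1$ and $3$, we obtain
\[
 I_1=\tfrac45Y+\bigl(\tfrac{21}5a-\tfrac54a^3\bigr)x^3+\cdots,\qquad
 I_2=aY+(16-5a^2)x^3+\cdots,
\]
where the dots have weight at least $4$. The determinant of the coefficients of $Y$ and $x^3$ is
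\[
 \tfrac1{20}(a^2-4)(25a^2-64),
\]
which is not zero because $a>2$. Hence $I_1$ and $I_2$ generate the ideal $(x^3,Y)$, and we can write $\tilde A=-k_1I_1-k_2I_2$.

Put $(U,V)=\sum k_i(U_i,V_i)$ and $W=\sum k_i(C_i+B_iZ)$. By \eqref{eq:lift},
\[
 \frac{\partial f_\epsilon}{\partial\epsilon}=(0,0,\tilde Aq_4)=(U,V,W)-df_\epsilon(U\partial_x+\chi\partial_y).
\]
Both vector fields vanish at the origin, and their flows trivialize the family. So $f$ is $\A$-equivalent to $f_{a,b}$. Finally, replacing $(x,y)$ by $(rx,ry)$ with $r\ne0$ and rescaling the target changes $b$ into $rb$. Thus we can achieve $b\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Apply Theorem~\ref{thm:trans} with $k=1$ and $r=3$. A generic family is transversal to $D_1$ and $E_2$, which have codimension $3$. It avoids the sets
\begin{gather*}
 D_2,\qquad E_3,\qquad (D_1\setminus D_2)\cap\{\Re c\,\Im c=0\},\\
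 E_2\cap\{\Re\alpha=0,\ |\Re\partial_\theta^2\alpha|=12\},
\end{gather*}
because these are submanifolds of codimension at least $4$, as is seen in the coordinates used for Lemma~\ref{lem:strata}.

The preimages of $D_1$ and of $E_2$ consist of isolated points, and their union is closed. Points of the latter cannot accumulate at a point of the former, since $\Re(\alpha'/(g\hat\omega))$ vanishes on $E_2$ by \eqref{eq:closed} and equals $2\Re c\ne0$ at such a point. So the exceptional set is discrete. The types of the singular points are given by Facts~\ref{fact:criteria} and \ref{fact:m2} and Theorem~\ref{thm:normal}, which also gives the invariance of $a$.

For the last assertion, let $k\ge1$. Take a holomorphic immersion $w\colon M\to\C$, which exists by the Gunning--Narasimhan theorem (see \cite{AFL2}), and normalize it by $w(p)=0$ at some point $p$. For $c$ with $\Re c\,\Im c\ne0$, the data
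\[
 g_t=\exp\bigl(t_1-\tfrac12+cw^2\bigr),\qquad\omega=dw\qquad(t\in[0,1]^k)
\]
are pulled back from $\C$, so they define a family of surfaces on $M$. For any nearby family, $dg_t$ has a simple zero $p_t$ near $p$, and $\log|g_t(p_t)|$ changes sign as $t_1$ varies. Hence some member has a degenerate singular point whose constant is close to $c$. By Theorem~\ref{thm:normal}, this point is of type $f_{a,b}$ with $a$ close to $2|c|/|\Im c|$. The latter number takes every value in $(2,\infty)$. Therefore, in any dense set of $k$-parameter families, the invariant $a$ takes a dense set of values in $(2,\infty)$, and infinitely many $\A$-equivalence classes occur.
\end{proof}

\end{document}
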